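\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{leftmargin=*,label=\roman*),ref=\roman*)}

\DeclareFontFamily{T1}{cbgreek}{}
\DeclareFontShape{T1}{cbgreek}{m}{n}{<-> grmn1000}{}
\DeclareSymbolFont{quadratics}{T1}{cbgreek}{m}{n}
\DeclareMathSymbol{\QF}{\mathord}{quadratics}{21}

\newtheorem*{mainthm}{Main Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
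\newcommand{\G}{\mathcal G}
\newcommand{\Sps}{\mathcal S}
\newcommand{\Spa}{\mathcal Sp}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm p}_\infty}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Ct}{\mathrm C_2}
\newcommand{\hC}{{\mathrm{hC}_2}}
\newcommand{\Einf}{\mathrm E_\infty}
\newcommand{\Dual}{\mathrm D}
\newcommand{\B}{\mathrm B}
\newcommand{\Q}{\mathrm Q}
\newcommand{\Pth}{\mathrm P}
\newcommand{\K}{\mathrm K}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\LL}{\mathrm L}
\newcommand{\Lsp}{\mathcal L}
\newcommand{\Pn}{\mathrm{Pn}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\CCob}{\mathbb C\mathrm{ob}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\fgt}{\mathrm{fgt}}
\newcommand{\bord}{\mathrm{bord}}
\newcommand{\lag}{\mathrm{lag}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Fun}{Fun}
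\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\TwAr}{TwAr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\title[The fundamental fibre sequence of hermitian K-theory]
{A short proof of the fundamental fibre sequence\\ of hermitian K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calm\`es, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle proved that the Grothendieck-Witt spectrum of a Poincar\'e $\infty$-category is an extension of its L-spectrum by the homotopy orbits of its K-spectrum, and that it fits into a Bott-Genauer sequence. We give a direct proof of both statements in full generality. Additivity is reduced to an adjunction and a comparison of linear parts, the deloopings are controlled by path components, and L-theory is identified by interchanging two geometric realisations.
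\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Overview}
The Witt group of a ring is obtained from its Grothendieck-Witt group by killing the hyperbolic forms. Since a projective module and its dual give the same hyperbolic form, there is an exact sequence
\[
\K_0(R)_{\Ct}\lto \GW_0(R)\lto \mathrm W(R)\lto 0 .
\]
The main theorem of \cite{II} lifts this to a fibre sequence of spectra, for every Poincar\'e $\infty$-category and with no hypothesis on the prime $2$. It is deduced there from a general theory of additive functors and their universal properties. Our purpose is to prove it directly from the definitions of the three spectra.

\subsection*{Historical background}
When $2$ is invertible, results of this kind go back to Karoubi's fundamental theorem \cite{Kar} and to the work of Kobal \cite{Kob} and Schlichting \cite{Sch17}. The L-spectra are those of Ranicki \cite{Ran}, in the setting introduced by Lurie \cite{Lur} and developed in \cite{I}. The general theorem is due to Calm\`es, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle \cite{II}, who have since obtained a version for non-connective K-theory \cite{IV}. Schlichting \cite{Sch24} proves a Bott sequence in a $1$-categorical setting. For the K-theory of stable $\infty$-categories, Hebestreit, Lachmann and Steimle \cite{HLS} give a short proof of additivity. They also explain why their reduction to the splitting of extensions has no counterpart for Poincar\'e $\infty$-categories.

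\subsection*{Main result}
We write $\C$ for a Poincar\'e $\infty$-category $(\C,\QF)$ and $\C^{[n]}$ for $(\C,\Sigma^n\QF)$.

\begin{mainthm}[\cite{II}]
Let $\C$ be any Poincar\'e $\infty$-category. The maps
\[
\K(\C)_\hC\xrightarrow{\ \hyp\ }\GW(\C)\xrightarrow{\ \bord\ }\LL(\C)
\qquad\text{and}\qquad
\GW(\C^{[-1]})\xrightarrow{\ \fgt\ }\K(\C)\xrightarrow{\ \hyp\ }\GW(\C)
\]
form fibre sequences of spectra, naturally in $\C$. The first has a natural splitting once $2$ is inverted.
\end{mainthm}

\subsection*{The proof and its relation to earlier work}
The argument has three steps.

\emph{Additivity.} We show that a split projection induces a bicartesian fibration of cobordism categories. This strategy is Steimle's \cite{Ste}, and the cocartesian edges are the ones found in \cite[\S\S 2.5--2.6]{II}. There their universal property is verified by following quadratic functors through a sequence of horn fillings among hermitian $\infty$-categories. We work only with Poincar\'e functors, for which the bilinear parts need no attention. What remains is a linear part, and this is the value of an exact functor on a single object (Lemma~\ref{lem:key}).

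\emph{Delooping.} In \cite{II} additivity is proved for cobordism categories built from an arbitrary additive functor, so that it can be iterated, and the deloopings come out of a theory of group completion. We prove it only for Poincar\'e objects. It passes to all iterates of the $\Q$-construction, and shows that these deloop one another, because the relevant simplicial groups of components are constant (Proposition~\ref{prop:deloop}).

\emph{L-theory.} In \cite[\S\S 3.5--3.6, 4.4]{II} one first shows that L-theory is additive and bordism invariant, by a Kan fibration theorem of Lurie whose proof uses algebraic surgery, and then compares it with the bordification of $\GW$. The formula $\LL(\C)\simeq|\GW(\rho_\bullet\C)|$ is a consequence of that comparison. We observe that it holds by an interchange of realisations, and start from it (Lemma~\ref{lem:fubini}). No property of L-theory is then needed as input.

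We keep from \cite{II} the short comparison of metabolic and hyperbolic categories (Lemma~\ref{lem:methyp}), the use of a d\'ecalage to analyse $\rho_\bullet$, and the splitting by the norm. The vanishing of $|\K(\rho_\bullet\C)|$ goes back to Weiss and Williams \cite[Lemma~9.3]{WW}. All of these are proved below, and no result of \cite{II} is assumed. Verdier quotients, cobordisms of functors, isotropic decompositions, the dual $\Q$-construction, surgery and the Kan property do not enter. The theory of \cite{II} also yields universal properties and localisation sequences, which we neither use nor reprove.

\subsection*{Organisation of the paper}
The recollection lists the facts about Poincar\'e $\infty$-categories that we take from \cite{I}. In \S\ref{sec:constructions} we set up the constructions and define the spectra. Additivity is proved in \S\ref{sec:additivity} and the Main Theorem in \S\ref{sec:GW}.

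\section*{Recollection}

We write $\hom$ for mapping spectra, $X/W$ for the cofibre of a map $W\to X$, and $|-|$ for geometric realisation. A \emph{hermitian $\infty$-category} is a small stable $\infty$-category $\C$ with a reduced $2$-excisive functor $\QF=\QF_\C\colon\C\op\to\Spa$. A \emph{hermitian functor} is an exact functor $f\colon\C\to\D$ with a transformation $\QF_\C\to\QF_\D\circ f\op$. One calls $\C$ \emph{Poincar\'e} if the cross effect of $\QF$, its \emph{bilinear part}, has the form $\hom(X,\Dual Y)$ for an equivalence $\Dual\colon\C\op\to\C$. Thus
\begin{equation}\label{eq:sum}
\QF(X\oplus Y)\simeq\QF(X)\oplus\QF(Y)\oplus\hom(X,\Dual Y).
\end{equation}
A hermitian functor is \emph{Poincar\'e} if the induced map $f\Dual\to\Dual f$ is an equivalence, and these functors are the morphisms of $\Catp$. We denote the core of $\C$ by $\Cr(\C)$. The space $\Pn(\C)$ of \emph{Poincar\'e objects} consists of the pairs $(X,q\in\Omega^\infty\QF(X))$ for which the induced map $X\to\Dual X$ is an equivalence.

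\begin{enumerate}[label=(R\arabic*),ref=(R\arabic*)]
\item\label{R:lin} \emph{Linear parts} \cite[\S\S 1.1--1.3]{I}. The \emph{linear part} $\Lambda(X)=\cof(\hom(X,\Dual X)_\hC\to\QF(X))$ is exact in $X$. The formation of linear parts commutes with finite limits of quadratic functors and with restriction along exact functors.

\item\label{R:lim} \emph{Limits} \cite[\S\S 4.1, 6.1]{I}. The $\infty$-category $\Catp$ is semi-additive and complete. A limit is the limit of the underlying $\infty$-categories, equipped with the limit of the restricted quadratic functors. The functor $\Pn$ preserves limits.

\item\label{R:diag} \emph{Diagrams} \cite[\S\S 6.3, 6.6]{I}. For $\C$ Poincar\'e and $I$ a finite poset, $\C^I$ denotes $\Fun(I,\C)$ with the quadratic functor $E\mapsto\lim_{I\op}\QF(E_i)$. Its bilinear part is $\hom(E,\Dual E')$, where $(\Dual E')_i=\Dual(\colim_{i\to j}E'_j)$. For restriction along a map of posets, the comparison of dualities is induced by the evident map of colimits. Suppose that $I$ is the \emph{face poset} of a finite simplicial complex, with arrows from a simplex to its faces. Then $\C^I$ is Poincar\'e, and both simplicial maps and Poincar\'e functors induce Poincar\'e functors.

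\item\label{R:met} \emph{Cobordisms} \cite[\S 2.3]{I}. For the face poset of an edge one obtains the spans $X\leftarrow W\to Y$, whose Poincar\'e objects are the \emph{cobordisms}. The spans with $X=0$ form the metabolic category $\Met\C$. Cobordism classes of Poincar\'e objects form a group $\LL_0(\C)$, with $(X,-q)$ inverse to $(X,q)$. One has $\LL_0(\Met\C)=0$, since a Poincar\'e object $W\to Y$ has the Lagrangian $W=W$.

\item\label{R:hyp} \emph{Hyperbolic categories} \cite[\S\S 2.2, 7.2, 7.4]{I}. For $\A$ stable, $\Hyp\A$ is $\A\times\A\op$ with $\QF(A,A')=\hom(A,A')$, and projection gives $\Pn(\Hyp\A)\simeq\Cr(\A)$. The functor $\Hyp$ is left and right adjoint to the forgetful functor: exact functors $f\colon\A\to\C$ and $r\colon\C\to\A$ correspond to the Poincar\'e functors $(A,A')\mapsto fA\oplus\Dual fA'$ and $X\mapsto(rX,r\Dual X)$. The identity of $\C$ gives $\hyp\colon\Hyp\C\to\C$ and $\fgt\colon\C\to\Hyp\C$. These are equivariant for the trivial $\Ct$-action on $\C$ and the natural action $\tau(X,Y)=(\Dual Y,\Dual X)$ on $\Hyp\C$, and $\fgt\circ\hyp\simeq\id\oplus\tau$. If $\C=\Hyp\A$, then $\Hyp\C$ is $\C\oplus\C$ with the flip action, and $\hyp$ is the fold map.
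\end{enumerate}

\section{Simplicial constructions and split sequences}\label{sec:constructions}

This section defines the objects in the Main Theorem and collects the sequences to which additivity will be applied. The constructions are those of \cite{II}.

\subsection{The \texorpdfstring{$\Q$- and $\rho$}{Q- and rho}-constructions}

Let $J_n$ be the face poset of the $n$-simplex and put $\rho_n\C=\C^{J_n}$. By \ref{R:diag} this is a simplicial object of $\Catp$.

Let $\TwAr[n]$ be the poset of pairs $i\leq j$ in $[n]$, with an arrow $(i,j)\to(k,l)$ when $[k,l]\subseteq[i,j]$. The pairs with $j\leq i+1$ form a zigzag $I_n$, the face poset of a subdivided interval. Let $\Q_n\C\subseteq\C^{\TwAr[n]}$ be the full subcategory of those $E$ with $E_{il}\simeq E_{ik}\times_{E_{jk}}E_{jl}$ for all $i\leq j\leq k\leq l$.

\begin{lemma}\label{lem:Q}
Restriction is an equivalence $\Q_n\C\simeq\C^{I_n}$, and $\Q_\bullet\C$ is a simplicial object of $\Catp$. For $E\in\Q_n\C$ the colimit of $E$ over $\TwAr[i,j]$ is $\bar E_{ij}=E_{ii}\sqcup_{E_{ij}}E_{jj}$, and $(\Dual E)_{ij}=\Dual\bar E_{ij}$.
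\end{lemma}

\begin{proof}
A diagram lies in $\Q_n\C$ exactly if it is right Kan extended from $I_n$. The part of $I_n$ under any $(i,j)$ is a zigzag, hence contractible, so $I_n\subseteq\TwAr[n]$ is cofinal and the quadratic functors agree as well. For the same reason the colimit over $\TwAr[i,j]$ is the colimit of the zigzag from $i$ to $j$. The duals of these colimits therefore form an object of $\Q_n\C$, which is $\Dual E$ by \ref{R:diag}. The defining squares of $E$ are also pushouts, and pasting them identifies the colimit with $\bar E_{ij}$. This formula is compatible with restriction along every map in $\Delta$, so all structure maps are Poincar\'e.
\end{proof}

The functors $\Q_m$ and $\rho_n$ preserve kernels, and they commute with each other and with shifts, naturally in all indices. This is the equivalence $(\C^I)^J\simeq\C^{I\times J}$ and the commutation of finite limits.

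For a simplicial object $\mathcal X$ of $\Catp$, define its \emph{path object} by
\[
(\Pth\mathcal X)_n=\ker(\mathcal X_{1+n}\to\mathcal X_0),
\]
using restriction to the initial vertex. The face $d_0$ gives a simplicial map $\Pth\mathcal X\to\mathcal X$. The unused degeneracy $s_0$ makes $\Pth\mathcal X$ a split simplicial object over $0$. Hence, by \cite[Lemma~6.1.3.16]{HTT},
\begin{equation}\label{eq:path}
|\F(\Pth\mathcal X)|\simeq *
\end{equation}
for every reduced functor $\F$ from $\Catp$ to spaces or spectra. Note that $\Pth\Q_0\C=\Met\C$.

\begin{lemma}\label{lem:rho}
There is a natural equivalence $\Pth\rho_\bullet\C\simeq\Met\rho_\bullet\C$ of simplicial objects.
\end{lemma}

\begin{proof}
Write $[1+n]=\{v\}*[n]$. Sending $S\in J_n$ to the span $\{v\}\leftarrow\{v\}\cup S\to S$ defines a map $J_1\times J_n\to J_{1+n}$, natural in $[n]$. Restriction along it is a hermitian functor $\Pth\rho_n\C\to\Met\rho_n\C$. An object on either side amounts to a $J_n$-diagram of arrows $E(\{v\}\cup S)\to E(S)$. Both quadratic functors are given by
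\[
\fib\Big(\lim_S\QF(E(S))\lto\lim_S\QF(E(\{v\}\cup S))\Big),
\]
on the target by definition, and on the source by the inductive formula for the limit of a punctured cube, since $E(\{v\})=0$.
\end{proof}

\subsection{Split sequences}

\begin{definition}
A Poincar\'e functor $p\colon\D\to\E$ is a \emph{split projection} if it has a fully faithful left adjoint $g$ and $\QF_\D(T)\to\QF_\E(pT)$ is an equivalence for all $T$ in the essential image $g\E$. We then call $\ker p\to\D\to\E$ a \emph{split sequence}. A reduced functor $\Catp\to\Spa$ is \emph{additive} if it takes split sequences to fibre sequences.
\end{definition}

These are the split Poincar\'e-Verdier sequences of \cite{II}. As $p$ commutes with the dualities, it also has the fully faithful right adjoint $h=\Dual g\Dual$, and $\Dual$ exchanges the stable subcategories $g\E$ and $h\E$.

Let $\ell\colon\Q_1\C\to\Hyp\C$ be the Poincar\'e functor adjoint to $(X\leftarrow W\to Y)\mapsto\fib(W\to X)$.

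\begin{lemma}\label{lem:split}
Shifts, $\Q_m$ and $\Hyp$ preserve split sequences, and the following sequences are split:
\begin{enumerate}
\item\label{s:Q} $\Met\C\lto\Q_m\C\xrightarrow{d_m}\Q_{m-1}\C$ for $m\geq1$,
\item\label{s:rho} $\Pth\rho_m\C\lto\rho_{1+m}\C\lto\C$ for $m\geq0$,
\item\label{s:path} $\C^{[-1]}\lto\Pth\Q_m\C\xrightarrow{d_0}\Q_m\C$ for $m\geq0$, where the kernels form a constant simplicial object,
\item\label{s:hyp} $\C\xrightarrow{s_0}\Q_1\C\xrightarrow{\ell}\Hyp\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Preservation is clear for shifts. For $\Q_m=(-)^{I_m}$ apply $g$ pointwise. For $\Hyp$ use $g\times h\op$ and $\hom(gA,hA')\simeq\hom(A,A')$.

Restriction from a simplicial complex to a subcomplex is a split projection. Indeed, its left adjoint is extension by zero, and $\QF$ takes such an extension to a diagram of spectra which is right Kan extended from the subcomplex. This gives \ref{s:Q} and \ref{s:rho}. It also gives \ref{s:path}, because extension by zero from $[1,1+m]$ to $[0,1+m]$ lands in $\Pth\Q_m\C$. The kernel in \ref{s:path} consists of the zigzags whose only non-zero term is $E_{01}$, with quadratic functor $\Omega\QF(E_{01})$. The degeneracies identify these kernels for all $m$.

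For \ref{s:hyp}, Lemma~\ref{lem:Q} shows that $\ell$ sends a span to $(\fib(W\to X),\Dual\Sigma\fib(W\to Y))$. Its kernel consists of the spans of equivalences, which $s_0$ identifies with $\C$. Up to the equivalence $\Dual\Sigma$, a fully faithful left adjoint is
\[
(A,A')\longmapsto S\oplus S',\qquad S=(0\leftarrow A=A),\quad S'=(A'=A'\to0).
\]
The quadratic functors vanish on $S$, $S'$, $\ell S$ and $\ell S'$, and $\hom(S,\Dual S')\simeq\hom(\ell S,\ell\Dual S')$ by adjunction. Now apply \eqref{eq:sum}.
\end{proof}

\subsection{The three spectra}

For a reduced functor $\F\colon\Catp\to\Sps$ put
\[
\B\F(\C)=|\F(\Q_\bullet\C^{[1]})| .
\]
Apply $\F$ to the sequence $\C\to\Pth\Q_\bullet\C^{[1]}\to\Q_\bullet\C^{[1]}$ of Lemma~\ref{lem:split}\,\ref{s:path} and realise. By \eqref{eq:path} this yields a natural map $\sigma_\F\colon\F\to\Omega\B\F$. Let $\CCob^\F$ be the prespectrum $(\F,\B\F,\B^2\F,\dots)$ with structure maps $\sigma_{\B^n\F}$.

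\begin{definition}\label{def:spectra}
Let $\Lsp(\C)=|\Pn(\rho_\bullet\C)|$. The spectra $\K(\C)$, $\GW(\C)$ and $\LL(\C)$ are the spectrifications of $\CCob^{\Cr}(\C)$, $\CCob^{\Pn}(\C)$ and $\CCob^{\Lsp}(\C)$. The map $\bord$ is induced by the inclusion of vertices $\Pn\to\Lsp$.
\end{definition}

The first is the connective K-theory spectrum, given by the iterated $\Q$-construction, and depends only on the underlying stable $\infty$-category. The third is the definition of $\LL$ in \cite[\S 4.4]{II}. In \cite[\S 4.2]{II} the spectrum $\GW$ is defined with $\Omega\B\Pn$ in place of $\Pn$, and we check in Corollary~\ref{cor:GW} that the result is the same.

\begin{lemma}\label{lem:GWHyp}
For $\A$ stable, the composite $\GW(\Hyp\A)\to\K(\A\times\A\op)\to\K(\A)$ is an equivalence.
\end{lemma}

\begin{proof}
Suppose that the underlying $\infty$-category of $\D\in\Catp$ is a product $\A\times\A'$ and that $\QF$ vanishes on both factors. Then so does the bilinear part, so $\Dual$ exchanges the factors. By \eqref{eq:sum}, $(A,A')\mapsto(A,\Dual A')$ is an equivalence $\D\simeq\Hyp\A$, so $\Pn(\D)\simeq\Cr(\A)$. The hypothesis passes to $\Q_m\D^{[1]}=\Q_m\A\times\Q_m\A'$. Hence $\B^n\Pn(\Hyp\A)\to\B^n\Cr(\A)$ is the realisation of a degreewise equivalence for every $n$.
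\end{proof}

As in \cite{II}, the action of the duality on $\K(\C)\simeq\GW(\Hyp\C)$ and the maps $\hyp$ and $\fgt$ of the Main Theorem are obtained by applying $\GW$ to \ref{R:hyp}.

\section{Additivity}\label{sec:additivity}

We first prove additivity for cobordism categories, and then pass to the spectrum $\GW$.

\subsection{Cobordism categories}

By Lemma~\ref{lem:Q} we have $\Q_n\C\simeq\Q_1\C\times_\C\dots\times_\C\Q_1\C$, so $\Pn(\Q_\bullet\C)$ is a Segal space. It is complete, because the legs of an invertible span are equivalences \cite[\S 3]{Bar} and $s_0$ identifies $\C$ with the Poincar\'e subcategory of such spans. We regard it as an $\infty$-category, with Poincar\'e objects as objects and cobordisms as morphisms. Reversal of spans identifies it with its opposite, naturally in $\C$.

\begin{theorem}\label{thm:add}
A split sequence $\C\to\D\xrightarrow{p}\E$ induces a fibre sequence of spaces
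\[
|\Pn(\Q_\bullet\C)|\lto|\Pn(\Q_\bullet\D)|\lto|\Pn(\Q_\bullet\E)| .
\]
\end{theorem}

For the proof we describe spans by filtrations, as in \cite[\S 1.9]{Wal}. Given $E\in\Q_n\D$, put $X=E_{00}$, $W_j=E_{0j}$ and $T_i=\fib(E_{0n}\to E_{in})$. This gives a sequence
\[
T_1\to\dots\to T_n\to W_n\to\dots\to W_1\to X
\]
and an equivalence $\Q_n\D\simeq\Fun([2n],\D)$ of underlying $\infty$-categories. Indeed, $\Q_n\D$ consists of the diagrams left Kan extended from the pairs $(0,j)$ and $(i,n)$, and $E_{in}=W_n/T_i$. We only need $n=1,2$. In both cases the face $d_1$ deletes $T_1$ and $W_1$, while the first edge of $E$ corresponds to $T_1\to W_1\to X$.

Call $E$ \emph{special} if $T_1\in g\E$ and $X/W_1\in h\E$. This is a condition on the first edge. By Lemma~\ref{lem:Q}, passing to $\Dual E$ replaces the pair $(T_1,X/W_1)$ by $(\Dual(X/W_1),\Dual T_1)$. The special objects therefore form a Poincar\'e subcategory $\Q^p_n\subseteq\Q_n\D$.

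\begin{lemma}\label{lem:key}
For $n=1,2$ the following square is cartesian in $\Catp$:
\[
\begin{tikzcd}
\Q_n^p\ar[r,"d_1"]\ar[d,"p"'] & \Q_{n-1}\D\ar[d,"p"]\\
\Q_n\E\ar[r,"d_1"] & \Q_{n-1}\E .
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
Consider first the underlying $\infty$-categories. A sequence in $\Q_n\D$ is built from its image under $d_1$ in two steps. Inserting $W_1$ means choosing an arrow $X/W_2\to X/W_1$ with given source, where $W_2=0$ if $n=1$. Inserting $T_1$ then means choosing an arrow out of $T_1$ with given target. By adjunction, $p$ induces equivalences
\[
\{Z\to U\mid U\in h\E\}\simeq\D\times_\E\Fun([1],\E),\qquad
\{T\to Z\mid T\in g\E\}\simeq\Fun([1],\E)\times_\E\D ,
\]
where the left sides are full subcategories of $\Fun([1],\D)$ and the factor $\D$ records $Z$. So at each step a special choice in $\D$ is the same as an arbitrary choice in $\E$, and the underlying square is cartesian.

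The comparison functor from $\Q_n^p$ to the pullback is thus a Poincar\'e functor and an equivalence of $\infty$-categories. It is therefore an equivalence on the bilinear parts $\hom(-,\Dual-)$, and by \ref{R:lin} it remains to treat linear parts. The linear part of $\Q_n\D$ is
\[
E\longmapsto\lim\Lambda_\D(E_{ij})\simeq\Lambda_\D(\bar E_{0n})\simeq\Lambda_\D(X/T_n),
\]
and likewise for $\E$. For $n=2$, both horizontal functors are hence equivalences on linear parts. For $n=1$, the maps they induce have cofibres $\Lambda_\D(T_1)$ and $\Lambda_\E(pT_1)$. The map between these is an equivalence, since $T_1\in g\E$ and $\QF_\D\simeq\QF_\E\circ p$ on this subcategory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Put $M_n=\Pn(\Q_n\D)$ and $N_n=\Pn(\Q_n\E)$. By Lemma~\ref{lem:key} and \ref{R:lim},
\[
\Pn(\Q_1^p)\simeq M_0\times_{N_0}N_1\qquad\text{and}\qquad\Pn(\Q_2^p)\simeq M_1\times_{N_1}N_2 .
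\]
The first equivalence says that for $X\in M_0$ every cobordism out of $pX$ lifts to a special cobordism $f\colon X\to Y$. The space $\Pn(\Q_2^p)$ consists of the composable pairs whose first member is special. Take fibres in the second equivalence over $f$, that is over $(X,pf)$ on the right, and over a final vertex $Z\in M_0$. The result is that composition with $f$ induces
\[
\Hom(Y,Z)\simeq\Hom(X,Z)\times_{\Hom(pX,pZ)}\Hom(pY,pZ).
\]
So $f$ is cocartesian and $M\to N$ is a cocartesian fibration. By reversal of spans it is also a cartesian fibration. Its transport functors thus have adjoints and become equivalences on realisations. By Quillen's Theorem~B, in the form of \cite[\S\S 2, 3.1]{Ste}, the fibre of $|M|\to|N|$ over $0$ is then the realisation of the fibre of $M\to N$, which is $\Pn(\Q_\bullet\C)$.
\end{proof}

\subsection{Delooping}

Since $\Catp$ is semi-additive, a functor $\F\colon\Catp\to\Sps$ that preserves finite products takes values in $\Einf$-monoids. Call such a functor \emph{admissible} if it takes split sequences to fibre sequences, each $\pi_0\F(\C)$ is a group, and each $\F(\Met\C)$ is connected. We have $\pi_0\B\Pn(\C)=\LL_0(\C^{[1]})$, so $\B\Pn$ is admissible by Theorem~\ref{thm:add} and \ref{R:met}.

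\begin{proposition}\label{prop:deloop}
Let $\F$ be admissible. Then the simplicial group $\pi_0\F(\Q_\bullet\C)$ is constant for every $\C$, the functor $\B\F$ is admissible, and $\sigma_\F\colon\F\to\Omega\B\F$ is an equivalence.
\end{proposition}

We use an elementary case of the Bousfield-Friedlander theorem \cite[Theorem~B.4]{BF}.

\begin{lemma}\label{lem:real}
Let $A'_\bullet\to A_\bullet\to A''_\bullet$ be a degreewise fibre sequence of simplicial $\Einf$-groups. If the simplicial group $\pi_\bullet=\coker(\pi_0A_\bullet\to\pi_0A''_\bullet)$ is constant, then $|A'|\to|A|\to|A''|$ is a fibre sequence of spaces.
\end{lemma}

\begin{proof}
Regard $\Einf$-groups as connective spectra, on which $\Omega^\infty$ commutes with realisation \cite[Proposition~1.4.3.9]{HA}. Let $F_\bullet$ be the fibre of $A_\bullet\to A''_\bullet$ in spectra. The cofibre of $A'_\bullet\to F_\bullet$ is the shifted Eilenberg-Mac Lane spectrum $\Sigma^{-1}\mathrm H\pi_\bullet$. Realisation of spectra is exact, so $|F|$ is the fibre of $|A|\to|A''|$. As $\pi_\bullet$ is constant, the cofibre of $|A'|\to|F|$ is concentrated in degree $-1$. Hence $\Omega^\infty|A'|\simeq\Omega^\infty|F|$.
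\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deloop}]
The homomorphism $d_m\colon\pi_0\F(\Q_m\C)\to\pi_0\F(\Q_{m-1}\C)$ is injective by Lemma~\ref{lem:split}\,\ref{s:Q}, and $s_{m-1}$ is a section of it. So both are isomorphisms, and $\pi_0\F(\Q_\bullet\C)$ is constant.

In particular $\pi_0\B\F(\C)=\pi_0\F(\C^{[1]})$, so $\B\F$ satisfies the two conditions on components. It clearly preserves finite products. Applying $\F(\Q_\bullet(-)^{[1]})$ to a split sequence gives a degreewise fibre sequence by Lemma~\ref{lem:split}. All its groups of components are constant, so it realises to a fibre sequence by Lemma~\ref{lem:real}. Thus $\B\F$ is admissible.

Finally, Lemma~\ref{lem:split}\,\ref{s:path} gives a degreewise fibre sequence
\[
\F(\C)\lto\F(\Pth\Q_\bullet\C^{[1]})\lto\F(\Q_\bullet\C^{[1]}).
\]
On components the second map has constant target, and it vanishes in degree $0$ because $\Pth\Q_0=\Met$. It therefore vanishes in all degrees. So Lemma~\ref{lem:real} applies and shows that $\sigma_\F$ is an equivalence.
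\end{proof}

\begin{corollary}\label{cor:GW}
We have $\Omega^{\infty-n}\GW\simeq\B^n\Pn$ for $n\geq1$. The functors $\GW,\K\colon\Catp\to\Spa$ are additive and preserve finite products. Moreover $\sigma_{\Pn}$ induces an equivalence $\GW\simeq\CCob^{\Omega\B\Pn}$.
\end{corollary}

\begin{proof}
By induction $\B^n\Pn$ is admissible and $\B^n\Pn\simeq\Omega\B^{n+1}\Pn$ for all $n\geq1$. This gives the first claim, and the second for $\GW$. The case of $\K\simeq\GW\circ\Hyp$ follows from Lemma~\ref{lem:split}.

For the last claim put $\G=\B\Pn$. Lemma~\ref{lem:real}, applied to $\Omega\G\Q_\bullet\to*\to\G\Q_\bullet$, shows that the canonical map $\B\Omega\G\to\Omega\B\G$ is an equivalence. Its composite with $\B\sigma_{\Pn}$ becomes $\sigma_\G$ upon interchanging the two shifted $\Q$-constructions. So $\B\sigma_{\Pn}$ is an equivalence, and $\CCob^{\Pn}\to\CCob^{\Omega\G}$ is an equivalence in positive degrees. In the same way $\sigma_{\Omega\G}$ is identified with $\Omega\sigma_\G$, so the target is already a spectrum.
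\end{proof}

\section{The two fibre sequences}\label{sec:GW}

The Main Theorem now follows by applying additive functors to the sequences of Lemma~\ref{lem:split}.

\subsection{The Bott-Genauer sequence}

Let $\lag\colon\Met\C\to\Hyp\C$ be the restriction of $\ell$. It is adjoint to $(0\leftarrow W\to Y)\mapsto W$. The next argument is that of \cite[\S 3.1]{II}.

\begin{lemma}\label{lem:methyp}
Every additive functor $\F\colon\Catp\to\Spa$ takes $\lag$ to an equivalence.
\end{lemma}

\begin{proof}
The fibre sequence $\F(\Met\C)\to\F(\Q_1\C)\to\F(\C)$ from Lemma~\ref{lem:split}\,\ref{s:Q} is split by $s_0$. So $\F(\Met\C)$ maps by an equivalence to the cofibre of $\F(s_0)$. By Lemma~\ref{lem:split}\,\ref{s:hyp}, $\ell$ identifies this cofibre with $\F(\Hyp\C)$.
\end{proof}

\begin{theorem}\label{thm:BG}
There is a natural fibre sequence $\GW(\C^{[-1]})\xrightarrow{\fgt}\K(\C)\xrightarrow{\hyp}\GW(\C)$.
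\end{theorem}

\begin{proof}
Lemma~\ref{lem:split}\,\ref{s:path} with $m=0$ gives the fibre sequence
\[
\GW(\C^{[-1]})\lto\GW(\Met\C)\xrightarrow{\ d_0\ }\GW(\C),
\]
and $\lag$ identifies the middle term with $\GW(\Hyp\C)\simeq\K(\C)$. The restriction of $\lag$ to $\C^{[-1]}$ is adjoint to the identity, so the first map becomes $\fgt$. For the second, let $\can\colon\Hyp\C\to\Met\C$ be adjoint to $A\mapsto(0\leftarrow A=A)$. It sends $(A,A')$ to $(0\leftarrow A\to A\oplus\Dual A')$, so $\lag\circ\can\simeq\id$ and $d_0\circ\can\simeq\hyp$ by adjunction. Hence $\GW(\can)$ is inverse to $\GW(\lag)$, and the second map becomes $\hyp$.
\end{proof}

\subsection{L-theory and the fundamental fibre sequence}

\begin{theorem}\label{thm:fund}
There is a natural fibre sequence $\K(\C)_\hC\xrightarrow{\hyp}\GW(\C)\xrightarrow{\bord}\LL(\C)$. It splits naturally after inverting $2$.
\end{theorem}

All we need to know about $\LL$ is the following restatement of its definition.

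\begin{lemma}\label{lem:fubini}
There is a natural equivalence $\LL(\C)\simeq|\GW(\rho_\bullet\C)|$, under which $\bord$ is the inclusion of vertices.
\end{lemma}

\begin{proof}
The functor $\F\mapsto\CCob^\F$ commutes with realisations, because $\B$ does and colimits of prespectra are formed degreewise. Also $\rho_k$ commutes with shifts, $\Q_\bullet$ and $\Pth\Q_\bullet$, naturally in $k$. Hence
\[
\CCob^{\Lsp}(\C)\simeq|\CCob^{\Pn\circ\rho_\bullet}(\C)|\simeq|\CCob^{\Pn}(\rho_\bullet\C)| .
\]
Spectrification is a left adjoint, so it commutes with the last realisation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fund}]
Let $\Phi$ be the cofibre of $\hyp\colon\K_\hC\to\GW$. The inclusion of vertices gives a map of fibre sequences
\[
\begin{tikzcd}
\K(\C)_\hC\ar[r,"\hyp"]\ar[d] & \GW(\C)\ar[r]\ar[d,"\bord"] & \Phi(\C)\ar[d]\\
{|\K(\rho_\bullet\C)|_\hC}\ar[r] & {|\GW(\rho_\bullet\C)|}\ar[r] & {|\Phi(\rho_\bullet\C)|},
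\end{tikzcd}
\]
whose lower middle term is $\LL(\C)$. The lower left term vanishes, since Lemmas~\ref{lem:methyp} and~\ref{lem:rho} and \eqref{eq:path} give
\[
|\K(\rho_\bullet\C)|\simeq|\GW(\Met\rho_\bullet\C)|\simeq|\GW(\Pth\rho_\bullet\C)|\simeq0 .
\]

Next, $\Phi$ is additive by Corollary~\ref{cor:GW}. It vanishes on every $\D=\Hyp\A$, because by \ref{R:hyp} the map $\hyp$ is then the equivalence $(\GW(\D)\oplus\GW(\D))_\hC\to\GW(\D)$. By Lemma~\ref{lem:methyp} it vanishes on metabolic categories, in particular on $\Pth\rho_m\C\simeq\Met\rho_m\C$. Lemma~\ref{lem:split}\,\ref{s:rho} now shows that $\Phi(\rho_{1+m}\C)\to\Phi(\C)$ is an equivalence, and hence so is its section, the total degeneracy. Thus $\Phi(\rho_\bullet\C)$ is constant and the right vertical map is an equivalence. It follows that $\Phi(\C)\simeq\LL(\C)$ under $\GW(\C)$, which is the fibre sequence.

For the splitting consider
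\[
\K(\C)[\tfrac12]_\hC\xrightarrow{\ \hyp\ }\GW(\C)[\tfrac12]\xrightarrow{\ \fgt\ }\K(\C)[\tfrac12]^\hC .
\]
On homotopy groups the composite is the map $1+\tau$ from the coinvariants to the invariants of $\K_*(\C)[\tfrac12]$, by \ref{R:hyp}. It is therefore an equivalence, and its inverse composed with $\fgt$ is a natural retraction of $\hyp$.
\end{proof}

Theorems~\ref{thm:BG} and~\ref{thm:fund} together are the Main Theorem. The usual description of the homotopy groups of $\LL$ comes out as a consequence.

\begin{corollary}
The functor $\LL$ is additive, and $\pi_n\LL(\C)\cong\LL_0(\C^{[-n]})$ for all $n\in\mathbb Z$.
\end{corollary}

\begin{proof}
We have seen that $\LL\simeq\Phi$ is additive and vanishes on metabolic categories. So $\LL(\C^{[1]})\simeq\Sigma\LL(\C)$ by Lemma~\ref{lem:split}\,\ref{s:path}, and it suffices to treat $n=-1$. As $\K(\C)$ is connective, Theorem~\ref{thm:fund} and Corollary~\ref{cor:GW} give $\pi_{-1}\LL(\C)\cong\pi_{-1}\GW(\C)\cong\pi_0\B\Pn(\C)=\LL_0(\C^{[1]})$.
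\end{proof}

\begin{remark}
Ranicki and Lurie present L-theory as a spectrum with spaces $\Lsp(\C^{[n]})$. That presentation rests on the Kan property, which gives natural isomorphisms $\pi_k\Lsp(\C)\cong\LL_0(\C^{[-k]})$ for $k\geq0$ \cite[Lecture~7]{Lur}. By these and Proposition~\ref{prop:deloop} for $\B\Pn$, the simplicial space $\Lsp(\Q_\bullet\C)$ is constant. Hence $\B^n\Lsp(\C)\simeq\Lsp(\C^{[n]})$, with structure maps induced by $\C\to\Met\C^{[1]}\to\C^{[1]}$, and Definition~\ref{def:spectra} gives their spectrum. This comparison plays no role in the proofs above.
\end{remark}

\end{document}
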